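\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SA}{\mathbb{S}}
\newcommand{\CS}{\mathbb{CS}}
\newcommand{\co}{\mathrm{co}^{\mathrm{ord}}}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Analytic lifts on arbitrary domains]{Analytic lifts of operator monotone functions on arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove L\"owner's theorem in several variables with no assumption on the shape of the domain. Every operator monotone free function on any free set extends to the order convex hull of that set. If the hull is open, the extension is the Schur complement of one monotone linear pencil. This characterizes the globally operator monotone functions of commuting matrices on every open subset of $\mathbb{R}^k$, for every $k$. On convex and star-shaped sets the characterization involves scalar points only, and monotonicity for matrices implies monotonicity for operators. The latter implication fails on a connected subset of $\mathbb{R}^3$, and on finite unions of cubes global operator monotonicity is undecidable.
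\end{abstract}

\maketitle

\section{Introduction}
This paper is about functions $F$ of $k$ self-adjoint matrices that respect direct sums and unitary conjugations and satisfy
\begin{equation}\label{eq:mon}
X\leq Y\quad\Longrightarrow\quad F(X)\leq F(Y)
\end{equation}
on a domain that need not be convex in any sense. The leading example is a real function $f$ on an open set $U\subseteq\R^k$, evaluated at commuting tuples with joint spectrum in $U$. When \eqref{eq:mon} holds, $f$ is called \emph{globally operator monotone} on $U$. For $k=1$ such functions were described by L\"owner \cite{loewner} on intervals and by Chandler \cite{chandler} on all open sets.

For $k\geq2$ there may be no commuting tuple between two given ones, so \eqref{eq:mon} cannot be obtained by integrating a derivative. Agler, McCarthy and Young \cite{agler} characterized the infinitesimal version of \eqref{eq:mon}, called local monotonicity; see also \cite{pascoe}. For the global problem they found a sufficient condition, namely that $U$ is a box and $f$ has a Nevanlinna representation whose resolvent exists on $U$. They deduced a characterization for rational functions of two variables on rectangles. Bickel, Pascoe and Tully-Doyle \cite{bickel} treated quasi-rational and perspective functions. P\'alfia \cite[Theorem 3.11]{palfia} then settled the problem on boxes for all $k$, by lifting $f$ to a free function given by a Schur complement. His proof sends a corner of the box to infinity, which turns monotonicity into concavity. This is not available on a ball, for example, and we know of no characterization in the literature for $k\geq 2$ beyond boxes.

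We solve the problem for all open sets. Theorem~\ref{T:main} says that $f$ is globally operator monotone on $U$ if and only if
\begin{equation}\label{eq:intro}
f(x)=L_{11}(x)-L_{12}(x)L_{22}(x)^{-1}L_{21}(x),\qquad L(x)=B_0+\sum_{j=1}^kx_jB_j,
\end{equation}
where $B_0=B_0^*$, $B_1,\ldots,B_k\geq0$, and $L_{22}$ is invertible at every matrix tuple that lies between two commuting tuples with spectra in $U$. Equivalently, $f$ lifts to a free Pick function that is analytic across the set of all such tuples. The theorem holds in the same form for non-commutative domains.

The main new step is Theorem~\ref{T:lift} in section 2: an operator monotone free function on \emph{any} free set extends monotonically to the order convex hull. No concavity is used. We view $F$ as an additive functional on an ordered monoid and extend that functional. In section 3 we realize the extension by a single pencil which has no singularity on the hull. Analytic continuations and realizations of free monotone functions were obtained earlier in \cite{palfia1,ptd,royal}, and domains of free realizations are discussed in \cite{bickel}. Those results concern functions already defined on open sets of non-commuting tuples.

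Sections 4 and 5 examine when the criterion can be simplified. If $U$ is convex, or only star-shaped, it suffices that $L_{22}(x)$ is invertible for $x\in U$ (Theorem~\ref{T:star}). So the sufficient condition of \cite{agler}, written as a Schur complement, is valid on all these sets and is also necessary. There the globally monotone functions are exactly the limits of rational functions \eqref{eq:intro} with finite matrices $B_j$, and they remain monotone for operators on every Hilbert space. For general $U$ the picture is different. Theorem~\ref{T:example} gives a rational function on a connected open subset of $\R^3$ that is monotone for matrices of all sizes but not for operators, so the theorem of Bendat and Sherman \cite{bendat} fails in several variables. Theorem~\ref{T:undec} shows that no algorithm decides global operator monotonicity on finite unions of cubes.

We do not address whether local monotonicity implies global monotonicity on convex sets, which is the McCarthy Champagne conjecture of \cite{bickel}. Theorem~\ref{T:star} identifies the functions for which it does.

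We now fix the terminology. Hilbert spaces are complex, and $E,K$ stand for spaces $\C^n$, $n\geq1$, unless we say otherwise. We write $\SA(E)$ for the self-adjoint part of $\B(E)$ and put $\Pi(E):=\{Z\in\B(E):\Im Z>0\}$. Operations on $k$-tuples and inequalities between them are coordinatewise, $\|X\|:=\max_j\|X_j\|$, and $X+r:=(X_j+rI)_j$ for $r\in\R$.

\begin{definition}[Free set and free function]
A \emph{free set} $D$ is a collection of sets $D(E)\subseteq\SA(E)^k$ closed under direct sums and unitary conjugations. It is \emph{open} if each $D(E)$ is open. A \emph{free function} on $D$ is a collection of maps $F:D(E)\to\SA(E)$ with $F(X\oplus Y)=F(X)\oplus F(Y)$ and $F(W^*XW)=W^*F(X)W$ for unitary $W$. It is \emph{operator monotone} if \eqref{eq:mon} holds on each $D(E)$.
\end{definition}

\begin{definition}[Order convex hull]
The \emph{order convex hull} of $D$ is the free set
$$\co D(E):=\{X\in\SA(E)^k: S\leq X\leq T\text{ for some }S,T\in D(E)\}.$$
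We call $D$ \emph{order open} if for each $X\in D(E)$ there are $S,T\in D(E)$ with $S<X<T$. In that case $\co D$ is open.
\end{definition}

For $U\subseteq\R^k$ let $\CS(U)$ be the free set of commuting tuples with joint spectrum in $U$. It is order open when $U$ is open. By the spectral theorem each $f:U\to\R$ defines a free function on $\CS(U)$.

\begin{definition}[Monotone pencil]
Let $\K=\C\oplus\K'$ be a separable Hilbert space. A \emph{monotone pencil} on $\K$ is a map
$$L(X)=B_0\otimes I+\sum_{j=1}^kB_j\otimes X_j$$
with bounded coefficients $B_0=B_0^*$ and $B_1,\ldots,B_k\geq0$. Its blocks with respect to $\C\oplus\K'$ are denoted by $L_{ab}(X)$. We say that $L$ is \emph{regular} at $X$ if $L_{22}(X)$ has a bounded inverse, and then we put
$$\Sc(L(X)):=L_{11}(X)-L_{12}(X)L_{22}(X)^{-1}L_{21}(X).$$
\end{definition}

\section{Monotone functions lift to order convex hulls}
In this section $F$ is an operator monotone free function on an arbitrary free set $D$, and $\Omega:=\co D$.

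Consider pairs $(X,\xi)$ with $X\in\Omega(E)$ and $\xi\in E$. Identify $(X,\xi)$ with $(W^*XW,W^*\xi)$ for unitary $W$, and write $[X,\xi]$ for the class. These classes, together with a zero element, form a commutative monoid $\mathfrak{M}$ under
$$[X,\xi]+[Y,\eta]:=[X\oplus Y,\xi\oplus\eta].$$
Put $0\preceq0$, and put $a\preceq b$ if there are representatives $a=[X,\xi]$, $b=[Y,\xi]$ with $X\leq Y$. This is a preorder compatible with addition. Let $\mathfrak{M}_0$ be the submonoid given by $X\in D$. The functional
$$\varphi_0([X,\xi]):=\langle F(X)\xi,\xi\rangle$$
is additive and order preserving on $\mathfrak{M}_0$. By the definition of $\Omega$,
\begin{equation}\label{eq:sandwich}
\text{for each }c\in\mathfrak{M}\text{ there are }s,t\in\mathfrak{M}_0\text{ with }s\preceq c\preceq t.
\end{equation}

The next two lemmas adapt familiar devices: the repeated use of a catalyst, as in \cite{lieb}, and the Hahn--Banach theorem for ordered groups, as in \cite{goodearl}.

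\begin{lemma}\label{L:cancel}
If $a,b\in\mathfrak{M}_0$ and $a+c\preceq b+c$ for some $c\in\mathfrak{M}$, then $\varphi_0(a)\leq\varphi_0(b)$.
\end{lemma}
\begin{proof}
By induction $na+c\preceq nb+c$ for all $n\geq1$. With $s,t$ from \eqref{eq:sandwich} we get $na+s\preceq nb+t$. Both sides are in $\mathfrak{M}_0$, so $n\varphi_0(a)+\varphi_0(s)\leq n\varphi_0(b)+\varphi_0(t)$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:HB}
The functional $\varphi_0$ extends to an additive order preserving map $\varphi:\mathfrak{M}\to\R$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the Grothendieck group of $\mathfrak{M}$. Consider the submonoid $\Gamma_+:=\{b-a:a\preceq b\}$ and the subgroup $\Gamma_0:=\{b-a:a,b\in\mathfrak{M}_0\}$. Suppose that $a,b\in\mathfrak{M}_0$ and $b-a=b'-a'$ with $a'\preceq b'$. Then for some $c\in\mathfrak{M}$ we have
$$a+(a'+c)\preceq a+b'+c=b+(a'+c),$$
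so $\varphi_0(a)\leq\varphi_0(b)$ by Lemma~\ref{L:cancel}. Since $0\in\Gamma_+$, it follows that $b-a\mapsto\varphi_0(b)-\varphi_0(a)$ is a well defined homomorphism on $\Gamma_0$, nonnegative on $\Gamma_0\cap\Gamma_+$.

By Zorn's lemma it has a maximal extension $\varphi$ to a subgroup $\Gamma_1$, subject to being nonnegative on $\Gamma_1\cap\Gamma_+$. Let $g\in\Gamma$ and consider the sets
$$\{\varphi(h)/n: ng-h\in\Gamma_+\},\qquad\{\varphi(h')/m: h'-mg\in\Gamma_+\},$$
where $h,h'\in\Gamma_1$ and $m,n\geq1$. Both are nonempty by \eqref{eq:sandwich}. Each element of the first is at most each element of the second, because $nh'-mh\in\Gamma_+$. Choose $\lambda\in\R$ between them. Then $h+ng\in\Gamma_+$ implies $\varphi(h)+n\lambda\geq0$, for all $h\in\Gamma_1$ and $n\in\mathbb{Z}$. So $h+ng\mapsto\varphi(h)+n\lambda$ is a well defined admissible extension, and maximality gives $g\in\Gamma_1$. Thus $\Gamma_1=\Gamma$, and we compose $\varphi$ with the map $\mathfrak{M}\to\Gamma$.
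\end{proof}

\begin{theorem}\label{T:lift}
Every operator monotone free function on a free set $D$ extends to an operator monotone free function on $\co D$.
\end{theorem}
\begin{proof}
Fix $X\in\Omega(E)$ and put $q(\xi):=\varphi([X,\xi])$. We show that $q$ is a Hermitian form. If $S\leq X\leq T$ with $S,T\in D(E)$, then
$$\langle F(S)\xi,\xi\rangle\leq q(\xi)\leq\langle F(T)\xi,\xi\rangle,$$
so $|q(\xi)|\leq C\|\xi\|^2$. A scalar unitary $2\times2$ matrix $(w_{ab})$ commutes with $X\oplus X$. Hence
\begin{equation}\label{eq:rot}
q(w_{11}\xi+w_{12}\eta)+q(w_{21}\xi+w_{22}\eta)=q(\xi)+q(\eta).
\end{equation}
Taking $\eta=0$ shows that $q(z\xi)=q(\xi)$ for $|z|=1$ and that $t\mapsto q(\sqrt t\xi)$ is additive on $[0,\infty)$. Being locally bounded, this function is linear, so $q(z\xi)=|z|^2q(\xi)$ for all $z\in\C$. Now \eqref{eq:rot} gives the parallelogram law. Therefore $q(\xi+\eta)-q(\xi-\eta)$ is biadditive, and it is real bilinear because it is locally bounded. Together with $q(i\xi)=q(\xi)$ this gives $q(\xi)=\langle\hat F(X)\xi,\xi\rangle$ for a unique $\hat F(X)\in\SA(E)$.

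Since $\varphi$ is defined on unitary equivalence classes and is additive, $\hat F$ is a free function. It is operator monotone because $\varphi$ preserves order, and it extends $F$ because $\varphi$ extends $\varphi_0$.
\end{proof}

A first consequence is Chandler's theorem in several variables.

\begin{corollary}
A globally operator monotone function on any set $U\subseteq\R^k$ extends to a globally operator monotone function on $U':=\{x\in\R^k:s\leq x\leq t\text{ for some }s,t\in U\}$.
\end{corollary}
\begin{proof}
By diagonalization $\CS(U')\subseteq\co\CS(U)$. A free function on $\CS(U')$ is the functional calculus of its scalar level.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{T:lift} only needs an order that is compatible with direct sums and unitary conjugations. It therefore applies unchanged to separable Hilbert spaces $E$ and to domains in $\mathcal{A}\otimes\B(E)$ with such an order. This includes the domains of random variables used for operator means in \cite[section 4]{palfia}.
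\end{remark}

\section{Realization of the lifts by Schur complements}
We first show that the lift is differentiable. The use of the classical L\"owner theorem along a line is as in \cite{royal}, and the block inequality is of the type used in \cite[Proposition 2.1]{palfia}.

\begin{proposition}\label{P:C1}
An operator monotone free function $F$ on an open free set $\Omega$ is $C^1$ on each $\Omega(E)$, and
\begin{equation}\label{eq:pos}
DF(X)[H]\geq0\qquad\text{whenever }X\in\Omega(E),\ H\geq0.
\end{equation}
\end{proposition}
\begin{proof}
Let the closed ball of radius $4r$ about $X^0$ lie in $\Omega(E)$. On this ball $\|F\|\leq m:=\max\|F(X^0\pm4r)\|$. Let $\|X-X^0\|\leq2r$ and $\|\xi\|=1$, and put $g(t):=\langle F(X+t)\xi,\xi\rangle$ for $|t|<2r$. If $a$ is a self-adjoint matrix with $\|a\|<2r$, then diagonalizing $a$ gives
$$g(a)=(\xi\otimes I)^*F(X\otimes I+I\otimes a)(\xi\otimes I).$$
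So $g$ is operator monotone. By L\"owner's theorem
$$g(t)=g(0)+\int_{[-1,1]}\frac{t}{1-\lambda t/(2r)}\,d\mu(\lambda)$$
for a positive measure $\mu$. Taking $t=r$ bounds the mass of $\mu$ by $3m/r$. Hence $|g(t)-g(0)|\leq C|t|$ for $|t|\leq r$, where $C:=6m/r$. As $X-\|H\|\leq X+H\leq X+\|H\|$, we obtain
$$\|F(X+H)-F(X)\|\leq C\|H\|\qquad(\|H\|\leq r).$$

For the same $H$ we have
$$\begin{bmatrix}X-H^2/r&0\\0&X-r\end{bmatrix}\leq\begin{bmatrix}X&H\\H&X\end{bmatrix}\leq\begin{bmatrix}X+H^2/r&0\\0&X+r\end{bmatrix}.$$
The middle tuple is conjugate to $(X+H)\oplus(X-H)$ by a scalar rotation. Applying $F$ and comparing upper left corners gives
$$\|F(X+H)+F(X-H)-2F(X)\|\leq 2C\|H\|^2/r.$$
So near $X^0$ the continuous function $\langle F(\cdot)\xi,\xi\rangle$ becomes convex after a quadratic form is added, and its second differences are $O(\|H\|^2)$. A convex function with this property is differentiable, hence $C^1$. Finally \eqref{eq:pos} follows from monotonicity.
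\end{proof}

From here through Theorem~\ref{T:realize}, $F$ is a $C^1$ free function satisfying \eqref{eq:pos} on a nonempty open free set $\Omega$. Given a Hilbert space $\M=\bigoplus_{j=1}^k\M_j$ with coordinate projections $P_j$, we write
$$H_P:=\sum_{j=1}^kP_j\otimes H_j\qquad\text{for }H\in\B(E,K)^k.$$
The following model is the Kolmogorov decomposition of the derivative; compare \cite{ball,ptd}.

\begin{lemma}\label{L:model}
There are a separable Hilbert space $\M=\bigoplus_j\M_j$ and operators $u(X):E\to\M\otimes E$, continuous in $X\in\Omega(E)$, such that
\begin{itemize}
\item[(a)] $u(X\oplus Y)=u(X)\oplus u(Y)$ and $DF(X)[H]=u(X)^*H_Pu(X)$;
\item[(b)] for $X\in\Omega(E)$, $Y\in\Omega(K)$ and $G\in\B(E,K)$,
$$F(Y)G-GF(X)=u(Y)^*(YG-GX)_Pu(X);$$
\item[(c)] for each $K$, the vectors $H_Pu(X)\xi$ with $X\in\Omega(E)$, $\xi\in E$, $H\in\B(E,K)^k$ and $E$ arbitrary span a dense subspace of $\M\otimes K$.
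\end{itemize}
\end{lemma}
\begin{proof}
Extend derivatives complex linearly. By invariance under the unitaries $I\oplus zI$, $|z|=1$, the map $DF(Y\oplus X)$ sends tuples supported in the upper right corner to that corner. Call the resulting map $\Delta(Y,X):\B(E,K)^k\to\B(E,K)$. The rotation in the previous proof shows that $\Delta(X,X)=DF(X)$. Since $F$ respects direct sums and permutations of summands, for $Z=\bigoplus_aX^a$ we get
\begin{equation}\label{eq:blocks}
\big(DF(Z)[H]\big)_{ab}=\Delta(X^a,X^b)[H_{ab}].
\end{equation}

Let $\Delta_j$ be the restriction of $\Delta$ to the $j$th coordinate. On triples $(X,g,\xi)$ with $X\in\Omega(E)$, $g\in\B(E,\C)$ and $\xi\in E$, consider the kernel
$$\kappa_j\big((X,g,\xi),(Y,h,\eta)\big):=\langle\Delta_j(Y,X)[h^*g]\xi,\eta\rangle.$$
It is positive semi-definite by \eqref{eq:pos} and \eqref{eq:blocks}, as the block matrix $(g_a^*g_b)$ is positive. So it is the Gram kernel of vectors $v_j(X,g,\xi)$ with dense span in a Hilbert space $\M_j$. Testing against these vectors shows that $v_j$ is bilinear in $(g,\xi)$. Using \eqref{eq:blocks}, it also shows that
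$$v_j(X\oplus Y,[g,h],\xi\oplus\eta)=v_j(X,g,\xi)+v_j(Y,h,\eta).$$
Define $u(X)$ by $(P_j\otimes g)u(X)\xi=v_j(X,g,\xi)$. Then $\Delta(Y,X)[H]=u(Y)^*H_Pu(X)$, and (a) and (c) hold. The function $u(Y)^*u(X)=\Delta(Y,X)[I,\ldots,I]$ is jointly continuous on $\Omega(E)^2$. Hence $u$ is continuous and $\M$ is separable.

Differentiating unitary invariance gives $DF(Z)[ZN-NZ]=F(Z)N-NF(Z)$ for skew-adjoint $N$, and so for all $N$. The choice $Z=Y\oplus X$, $N=\left[\begin{smallmatrix}0&G\\0&0\end{smallmatrix}\right]$ gives (b).
\end{proof}

The next estimate will keep the singularities of the pencil away from $\Omega$. The point is that its constants do not depend on $X$.

\begin{lemma}\label{L:gap}
For each $Y\in\Omega(K)$ there are $r,c>0$ such that for all $E$, $X\in\Omega(E)$, $G\in\B(E,K)$ and $\xi\in E$,
$$r^2\|(I\otimes G)u(X)\xi\|^2\leq\|(YG-GX)_Pu(X)\xi\|^2+c\|G\xi\|^2.$$
\end{lemma}
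\begin{proof}
Choose $r>0$ with $Y+s\in\Omega(K)$ for $|s|\leq r$. On $K\oplus E$ put $N:=\left[\begin{smallmatrix}0&G\\-G^*&0\end{smallmatrix}\right]$ and $J_t:=I\oplus t^{-1}I$. For self-adjoint $a,b$, expansion to second order gives
\begin{equation}\label{eq:expand}
\lim_{t\to0}J_t\big(e^{-tN}(a\oplus b)e^{tN}-a\oplus b\big)J_t=\begin{bmatrix}0&aG-Gb\\(aG-Gb)^*&\Re\big(G^*(aG-Gb)\big)\end{bmatrix}.
\end{equation}
Define the tuples $C:=YG-GX$ and $Q:=(C^*C-r^2G^*G)/(2r)$. For $\delta>0$ let
$$S_t:=(Y-r)\oplus\big(X-t^2(Q+\delta)\big),\qquad T_t:=e^{-tN}\big((Y+r)\oplus X\big)e^{tN}.$$
By \eqref{eq:expand},
$$\lim_{t\to0}J_t(T_t-S_t)J_t=\begin{bmatrix}2r&C+rG\\(C+rG)^*&\frac1{2r}(C+rG)^*(C+rG)+\delta\end{bmatrix}>0.$$
So $S_t\leq T_t$ for small $t$. The segment from $S_t$ to $T_t$ tends to the compact subset $\{(Y+s)\oplus X:|s|\leq r\}$ of $\Omega$. It therefore lies in $\Omega$ for small $t$, and \eqref{eq:pos} gives $F(S_t)\leq F(T_t)$.

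Apply \eqref{eq:expand} again, now to $J_t(F(T_t)-F(S_t))J_t$. With $R:=F(Y+r)-F(Y-r)$ and $B:=F(Y+r)G-GF(X)$ we obtain
$$\begin{bmatrix}R&B\\B^*&\Re(G^*B)+DF(X)[Q+\delta]\end{bmatrix}\geq0.$$
Evaluate this form at $(-\frac12G\xi)\oplus\xi$ and let $\delta\to0$. The terms with $B$ cancel, leaving
$$\tfrac14\langle RG\xi,G\xi\rangle+\langle DF(X)[Q]\xi,\xi\rangle\geq0.$$
By Lemma~\ref{L:model}(a), the second term is $\frac1{2r}\big(\|C_Pu(X)\xi\|^2-r^2\|(I\otimes G)u(X)\xi\|^2\big)$. Thus any $c>r\|R\|/2$ works.
\end{proof}

We now use a lurking self-adjoint operator, in the spirit of \cite{agler}. Here the symmetric operator that arises turns out to be self-adjoint, so it needs no extension that could create singularities.

\begin{theorem}\label{T:realize}
Let $F$ be a $C^1$ free function satisfying \eqref{eq:pos} on a nonempty open free set $\Omega$. Then there is a monotone pencil $L$, regular at every $Y\in\Omega$, with $F(Y)=\Sc(L(Y))$.
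\end{theorem}
\begin{proof}
Put $\mathcal{H}:=\C\oplus\M$. Let $\Lambda\subseteq\mathcal{H}\oplus\mathcal{H}$ consist of all $((\alpha,w),(\beta,v))$ of the form
\begin{equation}\label{eq:Lambda}
\begin{aligned}
\alpha&=G\xi,& w&=(I\otimes G)u(X)\xi,\\
\beta&=GF(X)\xi,& v&=-(I\otimes G)X_Pu(X)\xi,
\end{aligned}
\end{equation}
where $X\in\Omega(E)$, $\xi\in E$ and $G\in\B(E,\C)$. Taking direct sums shows that $\Lambda$ is a subspace, and that $\Lambda\otimes K$ consists of the elements \eqref{eq:Lambda} with $G\in\B(E,K)$. Lemma~\ref{L:model}(b) for operators of rank one says that any two elements of $\Lambda$ satisfy
\begin{equation}\label{eq:sym}
\langle(\beta,v),(\alpha',w')\rangle=\langle(\alpha,w),(\beta',v')\rangle.
\end{equation}
Let $\K\subseteq\mathcal{H}$ be the closure of the set of first components $(\alpha,w)$, with orthogonal projection $P_\K$. By \eqref{eq:sym}, the rule $(\alpha,w)\mapsto P_\K(\beta,v)$ is a well defined, densely defined symmetric operator on $\K$. Let $A$ be its closure. Fix $Y\in\Omega(K)$. From now on we omit tensor factors $I_K$.

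\emph{Step 1. The map $\pi:((\alpha,w),(\beta,v))\mapsto(\alpha,v+Y_Pw)$ sends $\overline\Lambda\otimes K$ onto $\mathcal{H}\otimes K$.} For the element \eqref{eq:Lambda} we have $v+Y_Pw=(YG-GX)_Pu(X)\xi$. So Lemmas~\ref{L:model}(b) and \ref{L:gap} give
\begin{equation}\label{eq:two}
\beta=F(Y)\alpha-u(Y)^*(v+Y_Pw),\qquad r^2\|w\|^2\leq\|v+Y_Pw\|^2+c\|\alpha\|^2.
\end{equation}
These relations pass to $\overline\Lambda\otimes K$. They show that $\pi$ is bounded below there, so its range is closed.

Taking $X=Y$ and $G=I$ puts every $(\xi,0)$ in the range. Next let $X\in\Omega(E)$, $\xi\in E$ and $H\in\B(E,K)^k$. For small real $t\neq0$ the tuple $Z_t:=\left[\begin{smallmatrix}Y&tH\\tH^*&X\end{smallmatrix}\right]$ is in $\Omega$, and $G=[I,0]$ satisfies $YG-GZ_t=-t[0,H]$. So the range contains $(0,[0,H]_Pu(Z_t)(0\oplus\xi))$. This tends to $(0,H_Pu(X)\xi)$ as $t\to0$. Lemma~\ref{L:model}(c) finishes the step.

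\emph{Step 2. A resolvent formula.} Put $e:=P_\K(1,0)$. Let $P_j'\geq0$ be the compression of $0\oplus P_j$ to $\K$, and let
$$C_\pm:=\pm i\,ee^*+\sum_jP_j'\otimes Y_j.$$
Given $(a,m)\in\mathcal{H}\otimes K$, Step 1 provides an element of $\overline\Lambda\otimes K$ with
$$v+Y_Pw=m,\qquad\alpha=(F(Y)\pm i)^{-1}(a+u(Y)^*m).$$
By \eqref{eq:two} it satisfies $(A+C_\pm)(\alpha,w)=P_\K(\beta\pm i\alpha,v+Y_Pw)=P_\K(a,m)$. So both $A+C_+$ and $A+C_-$ are surjective.

As $C_-^*=C_+$, the operator $A^*+C_+=(A+C_-)^*$ is injective. It extends the surjective operator $A+C_+$, so the two coincide. Hence $A$ is self-adjoint and $A+C_+$ is bijective. Taking $m=0$ above gives
\begin{equation}\label{eq:res}
e^*(A+C_+)^{-1}e=(F(Y)+i)^{-1}.
\end{equation}
In particular $e\neq0$.

\emph{Step 3. Passing to bounded coefficients.} Put $J:=(1+|A|)^{-1/2}$, $d:=Je$, $B_0:=AJ^2$ and $B_j:=JP_j'J$. These do not depend on $Y$. They define a monotone pencil $L$ on $\K=\C d\oplus d^\perp$. The operator $V:=(A+i)J^2$ is bounded and invertible, with $JV^{-1}J=(A+i)^{-1}$. Write
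$$N:=L(Y)+i\,dd^*=V(1+R_1R_2),\qquad R_1:=V^{-1}J,\quad R_2:=(C_+-i)J.$$
The bounded operator $1+R_2R_1=(A+C_+)(A+i)^{-1}$ is bijective. Hence $N$ is invertible, and
$$JN^{-1}J=JR_1(1+R_2R_1)^{-1}=(A+C_+)^{-1}.$$
By \eqref{eq:res}, the upper left block of $N^{-1}$ is $\|d\|^{-2}(F(Y)+i)^{-1}$, which is invertible. By block inversion, $N_{22}=L_{22}(Y)$ is invertible and
$$\Sc(L(Y))+i\|d\|^2=\|d\|^2(F(Y)+i).$$
Dividing $L$ by $\|d\|^2$ completes the proof.
\end{proof}

The converse direction rests on standard properties of Schur complements.

\begin{lemma}\label{L:pencil}
Let a monotone pencil $L$ be regular at some $X\in\SA(K)^k$. Then $L$ is regular at every $Z\in\Pi(E)^k$, and $\Im\Sc(L(Z))\geq0$.
\end{lemma}
\begin{proof}
Replacing $X$ and $Z$ by direct sums of copies, we may assume $E=K$. Let $C_j$ be the coefficients of $L_{22}$. Suppose that $L_{22}(Z)\zeta_n\to0$ for unit vectors $\zeta_n$. Taking imaginary parts gives $(C_j\otimes I)\zeta_n\to0$ for $j\geq1$. Then $L_{22}(X)\zeta_n\to0$, which is impossible. The same argument applies to $L_{22}(Z)^*$, so $L_{22}(Z)$ is invertible. With
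\begin{equation}\label{eq:gamma}
\gamma(Z):=\begin{bmatrix}I\\-L_{22}(Z)^{-1}L_{21}(Z)\end{bmatrix}
\end{equation}
we have $\Sc(L(Z))=\gamma(Z)^*L(Z)\gamma(Z)$, and $\Im L(Z)\geq0$.
\end{proof}

We can now prove the main result. No regularity of $F$ is assumed in (a).

\begin{theorem}\label{T:main}
Let $F$ be a free function on a nonempty order open free set $D$, and let $\Omega:=\co D$. The following are equivalent:
\begin{itemize}
\item[(a)] $F$ is operator monotone;
\item[(b)] $F$ extends to a real analytic operator monotone free function on $\Omega$;
\item[(c)] there is a monotone pencil $L$, regular on $\Omega$, such that $F(X)=\Sc(L(X))$ for $X\in D$;
\item[(d)] $F$ extends to a free function on $\Omega$ which, for each $E$, continues holomorphically to an open set containing $\Omega(E)\cup\Pi(E)^k$ and has positive semi-definite imaginary part on $\Pi(E)^k$.
\end{itemize}
In particular, with $D=\CS(U)$, each of (b), (c), (d) characterizes the globally operator monotone functions on an arbitrary nonempty open set $U\subseteq\R^k$.
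\end{theorem}
\begin{proof}
Theorem~\ref{T:lift}, Proposition~\ref{P:C1} and Theorem~\ref{T:realize} show that (a) implies (c). Lemma~\ref{L:pencil} shows that (c) implies (d).

Assume (d), and let $X\in\Omega(E)$ and $H>0$. Then $DF(X)[H]=\lim_{t\to0+}t^{-1}\Im F(X+itH)\geq0$, and \eqref{eq:pos} follows by continuity. If $X\leq Y$ are in $\Omega(E)$, then so is the segment between them. Integration along it gives (b). Finally (b) implies (a) by restriction.
\end{proof}

\section{Scalar points suffice on star-shaped domains}
Condition (c) of Theorem~\ref{T:main} involves non-commuting tuples. We show that these can be dispensed with when ordered pairs can be contracted inside the domain. A set $U$ is \emph{star-shaped about} $c\in\R^k$ if $(1-t)c+tU\subseteq U$ for $0\leq t\leq1$. We use the same term for free sets.

\begin{lemma}\label{L:homotopy}
Let $S\leq T$ be $k$-tuples of bounded self-adjoint operators on any Hilbert space, and let $c\in\R^k$. Suppose that a monotone pencil $L$ is regular at $(1-t)c+tS$ and at $(1-t)c+tT$ for all $t\in[0,1]$. Then $L$ is regular at every $X$ with $S\leq X\leq T$, and $\Sc(L(S))\leq\Sc(L(T))$.
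\end{lemma}
\begin{proof}
Let $X(s)$, $0\leq s\leq1$, be the increasing piecewise linear path from $S$ through $X$ to $T$. Put
$$N(t,s):=L_{22}\big((1-t)c+tX(s)\big),\qquad m:=\max_{t\in[0,1],\,s\in\{0,1\}}\|N(t,s)^{-1}\|.$$
Call $t$ good if $N(t,s)$ is invertible for all $s$. Clearly $0$ is good. If $t$ is good, then $\partial_s(N^{-1})=-N^{-1}(\partial_sN)N^{-1}\leq0$, so
$$N(t,1)^{-1}\leq N(t,s)^{-1}\leq N(t,0)^{-1}.$$
Thus $\|N(t,s)^{-1}\|\leq m$. By uniform continuity of $N$ there is a $\delta>0$ such that every point of $[0,1]$ within $\delta$ of a good point is good. Hence $1$ is good.

With the notation \eqref{eq:gamma}, the derivative of $\Sc(L(X(s)))$ is
$$\gamma(X(s))^*\Big(\sum_jB_j\otimes X_j'(s)\Big)\gamma(X(s))\geq0,$$
which gives the inequality.
\end{proof}

\begin{theorem}\label{T:star}
Let $U\subseteq\R^k$ be open and star-shaped about $c\in U$, and let $f:U\to\R$. The following are equivalent:
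\begin{itemize}
\item[(a)] $f$ is globally operator monotone;
\item[(b)] $f(S)\leq f(T)$ whenever $S\leq T$ are commuting tuples of bounded self-adjoint operators on any Hilbert space, with joint spectra in $U$;
\item[(c)] there is a monotone pencil $L$, regular at each $x\in U$, with $f(x)=\Sc(L(x))$ on $U$;
\item[(d)] on each compact $U_0\subseteq U$ that is star-shaped about $c$, $f$ is a uniform limit of rational functions $\det L(x)/\det L_{22}(x)$, where $L$ is a monotone pencil on a finite dimensional space and $\det L_{22}$ has no zero on $U_0$.
\end{itemize}
\end{theorem}
\begin{proof}
We may take $c=0$. Theorem~\ref{T:main} shows that (a) implies (c). Assume (c), and let $X$ be a commuting tuple on a Hilbert space $E$ with joint spectrum $\sigma\subseteq U$. The functional calculus gives a $*$-homomorphism $C(\sigma,\B(\K))\to\B(\K\otimes E)$. So $L$ is regular at $X$ and $\Sc(L(X))=f(X)$. Now Lemma~\ref{L:homotopy} gives (b), which contains (a).

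In finite dimensions $\Sc(L(x))=\det L(x)/\det L_{22}(x)$. By the same argument the approximants in (d) are globally operator monotone on $U_0$. Every finite subset of $U$ lies in some $U_0$, so (d) implies (a).

It remains to deduce (d) from (c). We use two results of Voiculescu; see \cite{voiculescu} and \cite[Chapter 7]{brown}. First, a separable $C^*$-algebra that is homotopy equivalent to a commutative one is quasidiagonal. Second, let $\pi$ be a faithful unital representation of a separable quasidiagonal $C^*$-algebra on a separable space, with no nonzero compact operator in its range. Then there are finite rank projections $R_n$ increasing to $I$ such that $\|R_n\pi(a)-\pi(a)R_n\|\to0$ for all $a$.

If $\K'=0$ there is nothing to prove. Otherwise let $C_0,\ldots,C_k$ be the coefficients of $L_{22}$, and let
$$\mathfrak{A}:=\big\{a\in C\big([0,1],C^*(I,C_0,\ldots,C_k)\big):a(0)\in C^*(I,C_0)\big\}.$$
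Evaluation at $0$ is a homotopy equivalence of $\mathfrak{A}$ with the commutative algebra $C^*(I,C_0)$. For $x\in U$, the element $a_x(t):=L_{22}(tx)$ is invertible in $\mathfrak{A}$. Let $\rho$ be a faithful unital representation of $\mathfrak{A}$ with infinite multiplicity on a separable space. Put $\pi(a):=a(1)\oplus\rho(a)$ and choose $R_n$ as above.

The monotone pencil $\tilde L(x):=L(x)\oplus\rho(a_x)$ has $\tilde L_{22}(x)=\pi(a_x)$ and $\Sc(\tilde L(x))=f(x)$. Let $L^n$ be its compression to $\C\oplus\ran R_n$, again a monotone pencil. The set $\{a_x:x\in U_0\}$ is compact, so its commutators with $R_n$ tend to zero uniformly. Hence $L^n$ is regular on $U_0$ for large $n$, and
$$\|L^n_{22}(x)^{-1}-R_n\pi(a_x)^{-1}R_n\|\to0$$
uniformly on $U_0$. Also $R_n\tilde L_{21}(x)\to\tilde L_{21}(x)$ uniformly on $U_0$. Therefore $\Sc(L^n(x))\to f(x)$ uniformly on $U_0$.
\end{proof}

Theorem~\ref{T:realize} and Lemma~\ref{L:homotopy} also give a local to global principle for free functions. It holds even when the segment between two comparable points leaves the domain.

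\begin{corollary}
On a star-shaped open free set, every $C^1$ free function satisfying \eqref{eq:pos} is operator monotone.
\end{corollary}

\section{Monotonicity beyond star-shaped domains}
Both results of this section use the following fact. Let $A\leq B$ be invertible self-adjoint matrices with the same number of negative eigenvalues. By Weyl's monotonicity theorem every matrix between them is invertible. Differentiating the inverse along the segment gives
\begin{equation}\label{eq:inertia}
-A^{-1}\leq-B^{-1}.
\end{equation}
In infinite dimensions eigenvalue counting breaks down, and this separates (a) from (b) in Theorem~\ref{T:star}.

\begin{theorem}\label{T:example}
There is a connected open set $U\subseteq\R^3$ on which
$$f(x)=\frac{1-x_2x_3}{x_1x_2x_3-x_1-x_2-x_3+2}$$
is analytic and globally operator monotone, although $f(S)\not\leq f(T)$ for some commuting triples $S\leq T$ on an infinite dimensional Hilbert space with joint spectra in $U$.
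\end{theorem}
\begin{proof}
Let $M(x)$ be the $3\times3$ matrix with diagonal $x$ and all other entries equal to $1$. Then $f(x)=-(M(x)^{-1})_{11}$. Consider the open set where $M(x)$ has one positive and two negative eigenvalues. The off-diagonal part of $M$ has norm $2$, so this set contains
$$O_j:=\{x:x_j>2,\ x_l<-2\text{ for }l\neq j\},\qquad j=1,2,3.$$
It also contains the segment $(t,-t,-3)$, $|t|\leq3$, on which $\det M=3t^2+5$, and the permutations of this segment. So one component $U$ contains all three $O_j$. For an $n\times n$ triple $X\in\CS(U)$, the matrix $M(X)$ is invertible with $2n$ negative eigenvalues. By \eqref{eq:inertia}, $f$ is globally operator monotone on $U$.

Let $s$ be the unilateral shift on $\ell^2$ and $p:=I-ss^*$. Define a unitary on $\C^3\otimes\ell^2$ and an orthonormal basis of $\C^3$ by
$$V:=\begin{bmatrix}s&p&0\\0&s^*&0\\0&0&i\end{bmatrix},\qquad y_1:=\frac{(\sqrt3,\sqrt2,0)}{\sqrt5},\qquad y_{2,3}:=\frac{(\sqrt2,-\sqrt3,\pm\sqrt5)}{\sqrt{10}}.$$
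The compressions $W_j:=(y_j^*\otimes I)V(y_j\otimes I)$ are
$$W_1=\tfrac15(3s+2s^*+\sqrt6\,p),\qquad W_2=W_3=\tfrac1{10}(2s+3s^*-\sqrt6\,p+5i).$$
We have $\Im W_2\geq2/5$, and $s^*W_1=\frac15(3+2s^{*2})$ is invertible. So all $W_j$ are bounded below. As $s^*$ is not invertible, neither is $W_1$. Hence $W_1^*\eta=0$ for some unit vector $\eta$.

Put $P_j:=y_jy_j^*\otimes I$ and $Q_j:=V^*P_jV$. Then $Q_j$ is bounded below on $\ran P_j$, so $Q_j+I-P_j\geq\delta$ for some $\delta>0$ and all $j$. Choose $b\geq1$ with $(1+b)\delta\geq2$, and define the commuting triples
$$S_j:=P_j-b(I-P_j),\qquad T_j:=bQ_j-(I-Q_j).$$
They satisfy $T_j-S_j=(1+b)(Q_j+I-P_j)-2\geq0$. For $\lambda>2$ the finite joint spectra of $\lambda S$ and $\lambda T$ lie in $O_1\cup O_2\cup O_3$, where $\lambda f(\lambda x)\to-1/x_1$ as $\lambda\to\infty$.

If $f(\lambda S)\leq f(\lambda T)$ held for all $\lambda>2$, we would get $-S_1^{-1}\leq-T_1^{-1}$. But $\xi:=V^*(y_1\otimes\eta)$ satisfies $P_1\xi=0$ and $Q_1\xi=\xi$. Thus $S_1\xi=-b\xi$ and $T_1\xi=b\xi$, a contradiction.
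\end{proof}

Our last result uses the theorem $\mathrm{MIP}^*=\mathrm{RE}$ \cite{mip} in the following form. From a Turing machine one can compute integers $m,l\geq2$ and a family $\mathcal{R}$ of two-element subsets of $\{1,\ldots,m\}\times\{1,\ldots,l\}$ with the two properties below. Here a \emph{strategy} is a family of projections $P_{(q,a)}$ on a nonzero finite dimensional space with $\sum_aP_{(q,a)}=I$ for each $q$.
\begin{itemize}
\item[(i)] If the machine halts, some strategy has $P_vP_{v'}=0$ for all $\{v,v'\}\in\mathcal{R}$.
\item[(ii)] Otherwise every strategy has $\|P_vP_{v'}\|\geq1/(2l)$ for some $\{v,v'\}\in\mathcal{R}$.
\end{itemize}
To obtain this form, let $q$ run over the disjoint union of the two question sets of the game in \cite{mip}, and let $\mathcal{R}$ list the losing pairs whose questions occur with positive probability. In the halting case the game has a perfect projective strategy on a maximally entangled state. Otherwise its value is at most $1/2$. On such a state the losing probability is at most $l^2\max_{\mathcal{R}}\|P_vP_{v'}\|^2$, which gives (ii).

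\begin{theorem}\label{T:undec}
No algorithm decides, given $k$ and a finite union $U$ of open cubes in $\{x\in\R^k:x_1\neq0\}$ with rational vertices, whether $-1/x_1$ is globally operator monotone on $U$.
\end{theorem}
\begin{proof}
Given a machine, put $V_-:=\{1,\ldots,m\}\times\{1,\ldots,l\}$, $V_+:=\{0,1\}$, $Z_q:=\{q\}\times\{1,\ldots,l\}$ and $\tau:=m^{-1/2}$. Call the triples
$$(Z_q,0,\tau),\quad(Z_q,1,\sqrt{1-\tau^2})\quad(1\leq q\leq m),\qquad(Z,0,\tau)\quad(Z\in\mathcal{R})$$
\emph{constraints}. Define $x:V_-\cup V_+\to\R^k$ by listing its coordinate functions:
\begin{itemize}
\item[1)] the first coordinate is $-1$ on $V_-$ and $1$ on $V_+$;
\item[2)] there is a coordinate $-\mathbf{1}_{\{v\}}$ for each $v\in V_-$, and $\mathbf{1}_{\{v\}}$ for each $v\in V_+$;
\item[3)] for each constraint $(Z,b,\theta)$ there is a coordinate equal to $\mathbf{1}_Z$ on $V_-$ and to $1+\theta-\mathbf{1}_{\{b\}}$ on $V_+$.
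\end{itemize}
Let $U$ be a union of rational open cubes of side less than $\delta^2$, one around each $x(v)$. The small rational number $\delta$ is chosen at the end. All constants implicit in $O(\delta)$ are computable from $m$ and $l$.

Let $(E_v)_{v\in V_-}$ and $(G_v)_{v\in V_+}$ be resolutions of the identity into projections, and write $E_Z:=\sum_{v\in Z}E_v$. Two projections, not both zero, satisfy $\|E+G\|=1+\|EG\|$. Hence for $\epsilon\geq0$,
\begin{equation}\label{eq:encode}
\sum_{V_-}x(v)E_v\leq\sum_{V_+}x(v)G_v+\epsilon
\end{equation}
holds if and only if $\|E_ZG_b\|\leq\theta+\epsilon$ for all constraints $(Z,b,\theta)$.

Suppose the machine halts, and take a strategy as in (i). Put $E_{(q,a)}:=P_{(q,a)}\otimes e_qe_q^*$, $G_0:=I\otimes yy^*$ and $G_1:=I-G_0$, where $y:=\tau(1,\ldots,1)\in\C^m$. Then $\|E_ZG_b\|\leq\theta$ for all constraints. So \eqref{eq:encode} with $\epsilon=0$ gives $S\leq T$ in $\CS(U)$ with $S_1=-I$ and $T_1=I$. Thus $-1/x_1$ is not globally operator monotone.

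Conversely, suppose that monotonicity fails for some $S\leq T$ in $\CS(U)$. For each $v\in V_-\cup V_+$ let $\tilde E_v$ and $\tilde G_v$ be the spectral projections of $S$ and $T$ for the cube around $x(v)$. The coordinates 2) give
$$\|(I-\tilde E_v)\tilde G_v\|=O(\delta)\quad(v\in V_-),\qquad\|(I-\tilde G_v)\tilde E_v\|=O(\delta)\quad(v\in V_+).$$
So $\tilde G_v$ is $O(\delta)$-close to a subprojection of $\tilde E_v$ for $v\in V_-$, and the reverse holds for $v\in V_+$. Two orthogonal families of projections that are termwise $O(\delta)$-close are conjugate by a unitary $I+O(\delta)$. After conjugating the $\tilde G_v$ by such a unitary, we have $\tilde G_v\leq\tilde E_v$ on $V_-$ and $\tilde E_v\leq\tilde G_v$ on $V_+$, while $\sum x(v)\tilde E_v\leq\sum x(v)\tilde G_v+O(\delta)$.

Put $E_v:=\tilde E_v-\tilde G_v$ on $V_-$ and $G_v:=\tilde G_v-\tilde E_v$ on $V_+$. These two orthogonal families have the same sum $R$. If $R=0$, then $S_1$ and $T_1$ have equally many negative eigenvalues, and \eqref{eq:inertia} contradicts the failure of monotonicity. So $R\neq0$, and \eqref{eq:encode} holds on $\ran R$ with $\epsilon=O(\delta)$.

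Write $E_q:=E_{Z_q}$. The first two kinds of constraints give $E_qG_0E_q=\tau^2E_q+O(\delta)$ and $G_0E_qG_0\leq(\tau^2+O(\delta))G_0$. Since $\sum_qG_0E_qG_0=G_0$, we also get $G_0E_qG_0=\tau^2G_0+O(\delta)$. For small $\delta$ it follows that $G_0\neq0$, and that polar decomposition gives unitaries $W_q=\tau^{-1}E_qG_0+O(\delta)$ from $\ran G_0$ onto $\ran E_q$. Then
$$P_{(q,a)}:=W_q^*E_{(q,a)}W_q=\tau^{-2}G_0E_{(q,a)}G_0+O(\delta)$$
is a strategy on $\ran G_0$. For $\{v,v'\}\in\mathcal{R}$ the remaining constraint gives $\|P_v+P_{v'}\|\leq1+O(\delta)$, so $\|P_vP_{v'}\|=O(\delta)$. We can compute $\delta$ so small that this is less than $1/(2l)$. By (ii) the machine halts.

Thus $-1/x_1$ is globally operator monotone on $U$ exactly when the machine does not halt.
\end{proof}

\end{document}
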